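\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\VP}{\textup{\textsf{VP}}}
\newcommand{\VNP}{\textup{\textsf{VNP}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cdet}{Cdet}
\DeclareMathOperator{\Cper}{Cper}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cost}{cost}

\title{Quantum permanents in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

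\begin{document}

\begin{abstract}
We prove that the quantum permanent of an $n\times n$ quantum matrix has a
division-free arithmetic circuit of size $3(n-1)$, for every $q\ne\pm1$.
This is optimal up to a constant factor. The same circuit, with all
products reversed, computes the quantum determinant.

When divisions are allowed and $q$ is not a root of unity, we construct
polynomial size circuits for all quantum immanants. We also show that for
$q\neq 1$, every family in $\VNP$ over quantum matrices has polynomial size
circuits with a single division. The proofs use commutators to apply
Jucys--Murphy elements and other linear operators on spaces of exponential
dimension, at a small additive cost.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
The determinant and the permanent differ only in signs, and much of algebraic
complexity theory grew out of the effort to explain why the former is easy and
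the latter is hard \cite{Val79}. Two extreme cases are now understood. For
commuting variables, the determinant has polynomial size circuits, while
superpolynomial lower bounds for the permanent were recently announced in
\cite{Cla26,OAI26}. For free noncommuting variables, both polynomials require
circuits of size $2^{\Omega(n)}$, see \cite{Raz26}.

Between these extremes lie the algebras of representation theory. Pak and
Soskin \cite{PS26} found a positive result there: the quantum determinant has an
algebraic branching program (ABP) with $O(n^3)$ vertices. They asked whether
anything positive can be said about other quantum immanants
\cite[\S10.3]{PS26}. There is good reason for pessimism. Commutative immanants
are hard unless they are very close to the determinant \cite{Cur21}, and one
does not expect noncommutativity to help.

We show that it does help. Over quantum matrices, the permanent is as easy as
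the determinant, and both are computed with $O(n)$ operations.

\subsection{Our results}
Fix a nonzero $q\in\cc$. A matrix $A=(a_{ij})$ is a \emph{quantum matrix} if
for all $i<k$ and $j<\ell$, every submatrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=
\left(\begin{smallmatrix}a_{ij}&a_{i\ell}\\a_{kj}&a_{k\ell}\end{smallmatrix}\right)$
satisfies
\begin{equation}\label{eq:rel}
\begin{gathered}
ba=q\,ab,\qquad dc=q\,cd,\qquad ca=q\,ac,\qquad db=q\,bd,\\
cb=bc,\qquad da-ad=(q-q^{-1})\,bc .
\end{gathered}
\end{equation}
Let $\cA_n=\mathcal O_q(M_n)$ be the algebra generated by the entries of an
$n\times n$ matrix subject to \eqref{eq:rel}. This is the standard deformation
of the polynomial ring in $n^2$ variables \cite{FRT90,Man88}, from which the
quantum groups $\mathcal O_q(\mathrm{GL}_n)$ and $\mathcal O_q(\mathrm{SL}_n)$
are built. For $w\in S_n$ write $a_w:=a_{1w_1}\cdots a_{nw_n}$. The
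\emph{quantum permanent} and the \emph{quantum determinant} are
\[
\per_q(A):=\sum_{w\in S_n}q^{\inv(w)}a_w\,,\qquad
{\det}_q(A):=\sum_{w\in S_n}(-q)^{-\inv(w)}a_w\,.
\]
The $n!$ monomials $a_w$ are linearly independent. At $q=1$ we recover the
usual permanent and determinant of commuting variables. For $q\ne\pm1$, define
\[
f\circ g\,:=\,\frac{q\,fg-q^{-1}gf}{q-q^{-1}}\,.
\]

\begin{thm}[Main theorem]\label{t:main}
Let $q\ne\pm1$, and let $A$ be an $n\times n$ quantum matrix. Then
\begin{align}
\per_q(A)&=a_{nn}\circ\big(\cdots\circ\big(a_{33}\circ(a_{22}\circ a_{11})\big)\cdots\big),\label{eq:per}\\
{\det}_q(A)&=\big(\cdots\big((a_{11}\circ a_{22})\circ a_{33}\big)\circ\cdots\big)\circ a_{nn}\,.\label{eq:det}
\end{align}
In particular, both are computed by division-free circuits of size $3(n-1)$.
Every division-free circuit for either of them in $\cA_n$ has size at
least $n-1$.
\end{thm}

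Note that the circuits read only the diagonal of $A$. Formula \eqref{eq:det}
iterates a known commutation relation for quantum minors, see
\S\ref{ss:back-q}. We have not found formula \eqref{eq:per}, or the complexity
bounds, in the literature. The same recursion computes a quantum Hamiltonian
cycle polynomial in linear size (Corollary~\ref{c:ham}).

Next, let $q$ not be a root of unity. For a partition $\la\vdash n$, the
\emph{quantum immanant} is
\[
\Imm_\la(A):=\sum_{w\in S_n}\chi^\la(T_w)\,a_w\,,
\]
where $\chi^\la$ is the irreducible character of the Hecke algebra, see
\S\ref{ss:hecke}. The shapes $(n)$ and $(1^n)$ give $\per_q$ and ${\det}_q$.

\begin{thm}[Immanants]\label{t:imm}
Suppose $q$ is not a root of unity.
\begin{enumerate}
\item[(i)] For every $\la\vdash n$, the immanant $\Imm_\la(A)$ is computed from
the entries of $A$ by a circuit with division of size $O(n^{10})$.
\item[(ii)] Fix $c\ge0$. If the first row or the first column of $\la$ has at
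least $n-c$ boxes, then $\Imm_\la(A)$ has a division-free circuit of size
$O(n^{c+1})$.
\end{enumerate}
\end{thm}

This answers the question of Pak and Soskin for Hecke immanants of every shape.
In the commutative case, divisions give no superpolynomial savings
\cite{Str73}, and the shapes with a long first row are $\VNP$-complete
\cite{Cur21}.

The proof of part (i) also applies to matrices which satisfy no relations at
all. For $B=(b_{ij})$, the \emph{Cayley determinant} is
$\Cdet(B):=\sum_w(-1)^{\inv(w)}b_w$, and the \emph{Cayley permanent} is
$\Cper(B):=\sum_w b_w$.

\begin{thm}[Arbitrary matrices]\label{t:cayley}
Suppose $q$ is not a root of unity. For all $n,d\ge1$ there is a circuit with
division of size $O(dn^7)$, with inputs $a_{ij}$ and $b_{ij}$, which outputs
$\Cdet(B)$ whenever the $b_{ij}$ are elements of $\cA_n$ of degree at most $d$.
The same holds for $\Cper(B)$.
\end{thm}

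Finally, we pass from individual polynomials to the whole of Valiant's class.
Let $\cA_\infty$ be the algebra of infinite quantum matrices, and let $\VNP_q$
be the class of exponential sums of polynomial size circuits over
$\cA_\infty$, see \S\ref{ss:circ}.

\begin{thm}[Collapse]\label{t:vnp}
Let $q\ne1$, and let $(f_n)\in\VNP_q$. Then there are monomials
$M_n\in\cA_\infty$ such that the products $f_nM_n$ have division-free circuits
of polynomial size. In particular, the $f_n$ have polynomial size circuits
with a single division.
\end{thm}

The next corollary is our only statement which depends on the preprints
\cite{Cla26,OAI26}.

\begin{cor}\label{c:div}
Assume the separation $\VP\ne\VNP$ over $\cc$, announced in \cite{Cla26,OAI26}.
Then all families in $\VNP_q$ have polynomial size circuits with division if and
only if $q\ne1$. Moreover, for every $q\ne1$, some family in $\VNP_q$ has
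polynomial size circuits with one division, and no polynomial size
division-free circuits.
\end{cor}

Thus Strassen's elimination of divisions \cite{Str73} and Kaltofen's closure
under factors \cite{Kal89} both fail for quantum matrices.

\begin{rem}
Relations \eqref{eq:rel} say that both $A$ and its transpose are
$q$-right-quantum. The theorem of Pak and Soskin needs only one of these two
conditions, and it produces an ABP, so it does not follow from ours. The
permanent which they compute is ${\det}_q$ at $q=-1$, and is different from
the deformation $\per_q$ considered here.
\end{rem}

\section{Background}

\subsection{Quantum permanents and immanants}\label{ss:back-q}
We refer to \cite{BG02,PW91} for the theory of quantum matrices. Quantum
immanants, including $\per_q$, are generating functions for characters of the
Hecke algebra. Konvalinka and Skandera \cite{KS11} proved quantum versions of
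the classical identities for them, see also \cite{CHSS16,JLZ25}. Jing and Zhang
\cite{JZ16} study a special two-parameter algebra in which quantum permanents
and hafnians reduce to determinants and Pfaffians. In $\cA_n$ with generic $q$,
the elements $\per_q$ and ${\det}_q$ are linearly independent for $n\ge2$.

The identification of the span of the $a_w$ with the Hecke algebra is well
known, see e.g.\ \cite{KS11}. We reprove it in Lemma~\ref{l:balanced}. The fact
that a quantum minor is a $q$-commutator of a smaller minor and a corner entry
is among the relations used by Goodearl and Lenagan \cite[\S5]{GL02}. This is
the inductive step in \eqref{eq:det}. The factorization of symmetrizers in
Lemma~\ref{l:sym} is also classical, and goes back to Jucys \cite{Juc74} for
$q=1$.

\subsection{Complexity aspects}
Nisan \cite{Nis91} proved exponential ABP lower bounds for the determinant and
the permanent in the free algebra. Hardness was later extended to many concrete
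algebras and to general circuits \cite{CS07,AS18,CHSS11,Bla15}. Unconditional
exponential circuit lower bounds in the free algebra are given by Raz
\cite{Raz26}, who also reports independent proofs by Liu and by Sra. His bound
holds for the determinant as a function on a free ring, even when the circuit
may use arbitrary ring elements as constants. This should be compared with
Theorem~\ref{t:cayley}.

The noncommutative class $\VNP$ was studied in \cite{HWY10}, and noncommutative
circuits with division in \cite{HW15}. For commutative immanants, see
\cite[Ch.~7]{Bur00} and Curticapean's dichotomy \cite{Cur21}. The ABP of
\cite{PS26} is based on the commutative algorithm of Mahajan and Vinay
\cite{MV97}. Our circuits do not come from any commutative algorithm, since
their constants have poles at $q=1$.

\section{Definitions and the setup}

\subsection{Basic notation}
Let $[n]:=\{1,\dots,n\}$, $[f,g]:=fg-gf$ and $\xi:=q-q^{-1}$. Permutations are
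written as words $w=(w_1,\dots,w_n)$, with $\inv(w)$ inversions and $\cyc(w)$
cycles. The permutation $ws_i$ is obtained from $w$ by swapping the letters in
positions $i$ and $i+1$. The box in row $i$ and column $j$ of a Young diagram
has \emph{content} $j-i$.

\subsection{Quantum matrices}
The algebra $\cA_n$ is a Noetherian domain with a basis of ordered monomials
\cite{BG02}. In particular, it has a skew field of fractions. Every submatrix of
a quantum matrix is a quantum matrix. We let $\cA_\infty$ be the algebra with
generators $a_{ij}$, $i,j\in\zz$, and relations \eqref{eq:rel}. It is an
increasing union of copies of the $\cA_n$, so it also has a skew field of
fractions.

The \emph{diagonal map} to a commutative polynomial ring,
\begin{equation}\label{eq:tau}
\tau(a_{ii}):=t_i\,,\qquad \tau(a_{ij}):=0\quad\text{for } i\ne j,
\end{equation}
is an algebra homomorphism. Indeed, in the notation of \eqref{eq:rel}, each of
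the products $ab$, $cd$, $ac$, $bd$ and $bc$ contains an off-diagonal entry.

\subsection{Circuits}\label{ss:circ}
The inputs of a \emph{division-free circuit} are generators and complex numbers.
Each gate takes two earlier values $f,g$, and computes either the product $fg$
or a linear combination $\alpha f+\beta g$ with $\alpha,\beta\in\cc$. The
\emph{size} is the number of gates. The circuit computes $F$ if its output
equals $F$ in the algebra. A \emph{circuit with division} works in the skew
field of fractions, and may also have gates $f\mapsto f^{-1}$ applied to nonzero
elements.

A family $(f_n)$ in $\cA_\infty$ belongs to $\VNP_q$ if
\[
f_n=\sum_{e\in\{0,1\}^{r}}g_n(e_1,\dots,e_r),\qquad g_n\in\cA_\infty[u_1,\dots,u_r],
\]
where the variables $u_i$ are central, and where the number $r=r(n)$, the degree
of $g_n$ and the division-free circuit size of $g_n$ are polynomially bounded.
For $q=1$ this is Valiant's class $\VNP$ over $\cc$.

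\subsection{Hecke algebra}\label{ss:hecke}
The Hecke algebra $\cH_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the
braid relations and $T_i^2=1+\xi T_i$. It has a basis $\{T_w: w\in S_n\}$, with
\begin{equation}\label{eq:hecke}
T_wT_i=\begin{cases}T_{ws_i}&\text{if } w_i<w_{i+1},\\
T_{ws_i}+\xi T_w&\text{if } w_i>w_{i+1}.\end{cases}
\end{equation}
The multiplicative and the additive \emph{Jucys--Murphy elements} are
\[
L_k:=T_{k-1}\cdots T_1\,T_1\cdots T_{k-1}\,,\qquad J_k:=\sum_{i<k}T_{(i\,k)}\,,
\]
where $L_1=1$. We have $L_k=T_{k-1}L_{k-1}T_{k-1}$, and
$T_{(i\,k)}=T_{k-1}T_{(i\ k-1)}T_{k-1}$ for $i<k-1$. By induction,
\begin{equation}\label{eq:LJ}
L_k=1+\xi J_k\,.
\end{equation}
For $k\le n$, define a linear map
\[
\vp_k:\cH_k\to\cA_n\,,\qquad \vp_k(T_w):=a_{1w_1}\cdots a_{kw_k}\,.
\]

When $q$ is not a root of unity, we use the following standard facts, see
\cite[Ch.~3]{Mat99} and \cite[Ch.~7--9]{GP00}.
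\begin{enumerate}
\item[(H1)] The algebra $\cH_n$ is semisimple, with irreducible modules $V^\la$
and characters $\chi^\la$, $\la\vdash n$. The module $V^\la$ has a basis indexed
by standard Young tableaux of shape $\la$. In this basis $L_k$ is diagonal with
eigenvalues $q^{2c}$, where $c$ is the content of the box containing $k$.
\item[(H2)] The central idempotent $e_\la$ of $V^\la$ satisfies
$\sum_w\chi^\la(T_w)\,T_{w^{-1}}=\kappa_\la e_\la$ for a nonzero scalar
$\kappa_\la$.
\end{enumerate}

\section{Proof outline}

\subsection{The idea}
The commutative permanents of the leading $k\times k$ submatrices satisfy
\[
\per_k=a_{kk}\per_{k-1}+\sum_{i,j<k}a_{ik}\,a_{kj}\,\frac{\partial\per_{k-1}}{\partial a_{ij}}\,.
\]
This recursion gives no efficient algorithm. Each differentiation multiplies the
size of a circuit, and $n$ of them are nested. In $\cA_n$, on the other hand,
\[
[a_{kk},a_{ij}]=\xi\,a_{ik}\,a_{kj}\qquad\text{for all } i,j<k .
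\]
So the differential operator above becomes a commutator, which \emph{adds} three
gates to a circuit regardless of its size. It remains to control the order of
the factors, and this is done by the Hecke algebra.

\subsection{Two algebraic lemmas}
Both lemmas are proved in Section~\ref{s:comm}.

\begin{lemma}[Commutator lemma]\label{l:comm}
For all $2\le k\le n$ and $h\in\cH_{k-1}\subset\cH_k$, we have
\[
\vp_{k-1}(h)\,a_{kk}=\vp_k(h)\qquad\text{and}\qquad
\big[a_{kk},\vp_{k-1}(h)\big]=\xi\,\vp_k(hJ_k).
\]
\end{lemma}

\begin{lemma}\label{l:sym}
For $z\in\{q,-q^{-1}\}$, we have
\[
(1+zJ_2)\cdots(1+zJ_n)=\sum_{w\in S_n}z^{\inv(w)}\,T_w\,.
\]
\end{lemma}

\subsection{Proof of Main Theorem~\ref{t:main}}
For $z\in\cc$, let
\[
F_k(z):=\vp_k\big((1+zJ_2)\cdots(1+zJ_k)\big),\qquad F_1(z):=a_{11}.
\]
Since $\xi\ne0$, Lemma~\ref{l:comm} gives
\begin{equation}\label{eq:rec}
F_k(z)=F_{k-1}(z)\,a_{kk}+\frac z\xi\,\big[a_{kk},F_{k-1}(z)\big].
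\end{equation}
For $z=q$ the right side equals $a_{kk}\circ F_{k-1}(z)$. For $z=-q^{-1}$ it
equals $F_{k-1}(z)\circ a_{kk}$. By Lemma~\ref{l:sym}, we have
$F_n(q)=\per_q(A)$ and $F_n(-q^{-1})={\det}_q(A)$. This proves \eqref{eq:per}
and \eqref{eq:det}. Each step of \eqref{eq:rec} takes two products and one
linear combination, for a total of $3(n-1)$ gates.

For the lower bound, the diagonal map \eqref{eq:tau} sends both $\per_q(A)$ and
${\det}_q(A)$ to $t_1\cdots t_n$. Hence the output of a division-free circuit
for either of them is connected to all $n$ inputs $a_{ii}$. This takes at least
$n-1$ gates of fan-in two. \qed

\subsection{Structure of the paper}
Section~\ref{s:comm} contains the proofs of the two lemmas, and the remaining
division-free results. A general immanant is a polynomial of higher degree in
each $J_k$, while Lemma~\ref{l:comm} lets us use each $J_k$ only once. To get
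around this, we show in Section~\ref{s:reg} that one element of $\cA_n$ can
store a vector of exponential dimension, to which a circuit with division can
apply local operators. Theorems~\ref{t:imm}(i) and~\ref{t:cayley} follow in
Section~\ref{s:imm}. Theorem~\ref{t:vnp} and Corollary~\ref{c:div} are proved in
Section~\ref{s:vnp}, which is independent of Sections~\ref{s:comm}--\ref{s:imm}.
Open problems are collected in Section~\ref{s:fin}.

\section{Commutators and Jucys--Murphy elements}\label{s:comm}

\subsection{Moving generators across}
Define a bilinear map $\beta:\cH_k\times\cH_k\to\cA_n$ by
\[
\beta(T_u,T_v):=a_{u_1v_1}\cdots a_{u_kv_k}\,,
\]
so that $\vp_k(h)=\beta(1,h)$.

\begin{lemma}\label{l:balanced}
We have $\beta(gT_i,h)=\beta(g,hT_i)$ for all $g,h\in\cH_k$ and $i<k$.
\end{lemma}

\begin{proof}
Take $u,v\in S_k$ with $u_i<u_{i+1}$ and $v_i<v_{i+1}$, and let $u'=us_i$,
$v'=vs_i$. By bilinearity, it suffices to treat $g\in\{T_u,T_{u'}\}$ and
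$h\in\{T_v,T_{v'}\}$. Let
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the submatrix of
$A$ in rows $u_i,u_{i+1}$ and columns $v_i,v_{i+1}$. The words
\[
\beta(T_u,T_v),\quad \beta(T_u,T_{v'}),\quad \beta(T_{u'},T_v),\quad \beta(T_{u'},T_{v'})
\]
agree outside of positions $i$ and $i+1$. In these positions they read $ad$,
$bc$, $cb$ and $da$, respectively. Omitting the common factors and using
\eqref{eq:hecke}, we obtain:
\[
\begin{array}{c|cccc}
(g,h)&(T_u,T_v)&(T_{u'},T_v)&(T_u,T_{v'})&(T_{u'},T_{v'})\\ \hline
\beta(gT_i,h)&cb&ad+\xi\,cb&da&bc+\xi\,da\\
\beta(g,hT_i)&bc&da&ad+\xi\,bc&cb+\xi\,da
\end{array}
\]
The two rows are equal, because $cb=bc$ and $da=ad+\xi\,bc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:comm}]
The first equality is the definition of $\vp_k$. For the second, we may assume
that $h=T_w$ with $w\in S_{k-1}$. Let $u=(k,1,\dots,k-1)$ and
$v=(k,w_1,\dots,w_{k-1})$. These are obtained from the identity and from $w$ by
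moving the letter $k$ to the front. By \eqref{eq:hecke},
\[
T_u=T_{k-1}\cdots T_1\qquad\text{and}\qquad T_v=T_w\,T_{k-1}\cdots T_1\,.
\]
Applying Lemma~\ref{l:balanced} for $i=1,\dots,k-1$ in turn, we get
\[
a_{kk}\,\vp_{k-1}(T_w)=\beta(T_u,T_v)=\beta(1,\,T_v\,T_1\cdots T_{k-1})=\vp_k(T_wL_k).
\]
Now subtract the first equality and use \eqref{eq:LJ}.
\end{proof}

\subsection{Symmetrizers}

\begin{proof}[Proof of Lemma~\ref{l:sym}]
Let $\Theta_k:=\sum_{w\in S_k}z^{\inv(w)}T_w$. We show that
$\Theta_{k-1}(1+zJ_k)=\Theta_k$. Both values of $z$ satisfy $z^2=1+\xi z$. Thus,
when $w_j<w_{j+1}$,
\[
(T_w+zT_{ws_j})\,T_j=z\,(T_w+zT_{ws_j}).
\]
Summing over such $w\in S_{k-1}$ with weights $z^{\inv(w)}$ gives
$\Theta_{k-1}T_j=z\Theta_{k-1}$ for all $j\le k-2$. The transposition $(i\,k)$
has a reduced word $s_i\cdots s_{k-2}\,s_{k-1}\,s_{k-2}\cdots s_i$, so
\[
\Theta_{k-1}(1+zJ_k)=\Theta_{k-1}\Big(1+\sum_{i<k}z^{k-i}\,T_{k-1}T_{k-2}\cdots T_i\Big).
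\]
Every permutation in $S_k$ arises from a unique $w\in S_{k-1}$ by moving the
letter $k$ from the last position to some position $i\le k$. This adds $k-i$
inversions, and multiplies $T_w$ on the right by $T_{k-1}\cdots T_i$. Hence the
last expression equals $\Theta_k$.
\end{proof}

\begin{ex}
For $n=2$, we have $(q\,da-q^{-1}ad)/\xi=ad+q\,bc$. For $n=3$, write $x_w$ in
place of $a_w$, to avoid confusion with matrix entries. Directly from
\eqref{eq:rel}:
\[
[a_{33},\,a_{11}a_{22}]=\xi\,(x_{132}+x_{321}),\qquad
[a_{33},\,a_{12}a_{21}]=\xi\,(x_{231}+x_{312}+\xi\,x_{321}).
\]
Therefore,
\[
a_{33}\circ(a_{22}\circ a_{11})=x_{123}+q\,(x_{213}+x_{132})+q^2(x_{231}+x_{312})+(q+q^2\xi)\,x_{321}\,.
\]
Since $q+q^2\xi=q^3$, this is $\per_q(A)$.
\end{ex}

\subsection{Further division-free circuits}
By \eqref{eq:hecke}, the coefficients of $F_n(z)$ in the basis $\{a_w\}$ are
polynomials in $z$ and $\xi$. At $\xi=0$ they are given by the identity of Jucys
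\cite{Juc74} in $\cc S_n$:
\begin{equation}\label{eq:jucys}
\prod_{k=2}^n\Big(1+z\sum_{i<k}(i\,k)\Big)=\sum_{w\in S_n}z^{\,n-\cyc(w)}\,w\,.
\end{equation}
So $F_n(z)$ deforms the generating function of permutations by the number of
cycles. Its top coefficient $\vp_n(J_2\cdots J_n)$ deforms the Hamiltonian cycle
polynomial. Recursion \eqref{eq:rec} gives the following.

\begin{cor}\label{c:ham}
Let $q\ne\pm1$ and $z\in\cc$. Then $F_n(z)$ has a division-free circuit of size
$3(n-1)$. So does the quantum Hamiltonian cycle polynomial
\[
\vp_n(J_2\cdots J_n)=\xi^{1-n}\,\big[a_{nn},\big[\cdots[a_{33},[a_{22},a_{11}]]\cdots\big]\big].
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{t:imm}(ii)]
For $\mu=(\mu_1,\dots,\mu_r)\vdash n$, let $\eta^\mu$ be the character of $\cH_n$
induced from the character $T_i\mapsto q$ of the parabolic subalgebra of type
$\mu$. Konvalinka and Skandera \cite[Thm~5.4]{KS11}, see also
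\cite[\S2]{CHSS16}, proved that
\begin{equation}\label{eq:KS}
\sum_{w\in S_n}\eta^\mu(T_w)\,a_w=\sum_{(I_1,\dots,I_r)}\per_q(A_{I_1})\cdots\per_q(A_{I_r}).
\end{equation}
Here the sum is over ordered set partitions of $[n]$ with $|I_j|=\mu_j$, and
$A_I$ is the principal submatrix on $I$. They also proved the same identity with
${\det}_q$ in place of $\per_q$, for the character $\epsilon^\mu$ induced from
$T_i\mapsto-q^{-1}$.

Suppose $\la_1\ge n-c$. By unitriangularity of the Kostka matrix, $\chi^\la$ is
an integer combination of the $\eta^\mu$ with $\mu$ dominating $\la$. All such
$\mu$ have $\mu_1\ge n-c$, so their number is bounded in terms of $c$. For each
of them, the right side of \eqref{eq:KS} has at most $n!/\mu_1!\le n^c$ terms.
Each term takes $O(n)$ gates by Theorem~\ref{t:main}. If instead the first
column is long, use the $\epsilon^\mu$ with $\mu$ dominating the conjugate
partition $\la'$.
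\end{proof}

\section{Register lemma}\label{s:reg}

In this section and the next, $q$ is not a root of unity and $n\ge2$.

\subsection{Corner minors}
For $1\le k<n$, let $\Delta_k$ be the quantum determinant of the submatrix of $A$
in the first $k$ rows and the last $k$ columns. Define
\[
W_k(a_{ij}):=\mathbf 1_{\{i\le k\}}-\mathbf 1_{\{j>n-k\}}\ \in\ \{-1,0,1\}.
\]
Relations \eqref{eq:rel} preserve the multisets of row and column indices, so
each $W_k$ extends to a $\zz$-grading of $\cA_n$. We use the standard fact that
the corner minors are normal elements, with
\begin{equation}\label{eq:normal}
\Delta_k\,a_{ij}=q^{W_k(a_{ij})}\,a_{ij}\,\Delta_k\qquad\text{for all } i,j\in[n].
\end{equation}
This is a special case of the commutation relations between generators and
quantum minors, see \cite[Ch.~4]{PW91} and \cite[\S5]{GL00}, and compare
\cite[\S2.1]{LL07}. Consequently, the map
\[
\sigma_k(f):=\Delta_k\,f\,\Delta_k^{-1}
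\]
multiplies every homogeneous element of $W_k$-degree $t$ by $q^t$.

Now let $y_k:=a_{k,\,n-k}$ for $1\le k<n$. These entries lie on an antidiagonal,
so they commute pairwise. Moreover,
\begin{equation}\label{eq:dual}
W_\ell(y_k)=\mathbf 1_{\{k\le\ell\}}-\mathbf 1_{\{k<\ell\}}=\delta_{k\ell}\,.
\end{equation}
We store information in the exponent of $y_k$, and read it with $\sigma_k$. By
Theorem~\ref{t:main}, all $\Delta_k^{\pm1}$ and $y_k^{\pm1}$ are computed with
$O(n^2)$ gates. We assume from now on that this has been done.

\begin{ex}
For $n=3$, we have $\Delta_1=a_{13}$, $\Delta_2=a_{12}a_{23}-q^{-1}a_{13}a_{22}$,
$y_1=a_{12}$ and $y_2=a_{21}$. Here $\Delta_ky_k=q\,y_k\Delta_k$ for $k=1,2$,
while $\Delta_1$ commutes with $y_2$, and $\Delta_2$ commutes with $y_1$.
\end{ex}

\subsection{Encoding of vectors}
A \emph{state} is an element $s\in\cS:=\{0,1,\dots,n\}^n$. We call $s_i$ the value
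of \emph{register} $i$. The \emph{elementary operator} $E^i_{c\to c'}$ on
$\cc^\cS$ replaces the value $c$ in register $i$ by $c'$, and sends all states
with $s_i\ne c$ to zero.

Fix a degree bound $D\ge1$, and let $K:=2D+1$. We pack two registers into the
exponent of each $y_k$, $k\le\lceil n/2\rceil$, by setting
\[
Y_{2k-1}:=y_k^{K},\qquad Y_{2k}:=y_k^{K(n+1)},\qquad Y^s:=Y_1^{s_1}\cdots Y_n^{s_n}.
\]
Call a vector $v=(v_s)_{s\in\cS}$ \emph{admissible} if all $v_s$ are elements of
$\cA_n$ of degree at most $D$. Its \emph{code} is the element
\[
\langle v\rangle:=\sum_{s\in\cS}Y^s\,v_s\ \in\ \cA_n\,.
\]
Linear operators on $\cc^\cS$ act on admissible vectors in the obvious way. For
such an operator $\Phi$, let $\cost(\Phi)$ be the least size of a circuit with
inputs $f$, $\Delta_k^{\pm1}$ and $y_k^{\pm1}$, which outputs
$\langle\Phi v\rangle$ whenever $f=\langle v\rangle$ and $v$ is admissible. The
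identity operator has cost zero, and for every polynomial $p$ we have
\begin{equation}\label{eq:cost}
\begin{gathered}
\cost(\Phi\Psi)\le\cost(\Phi)+\cost(\Psi),\qquad
\cost(\alpha\Phi+\beta\Psi)\le\cost(\Phi)+\cost(\Psi)+1,\\
\cost\big(p(\Phi)\big)\le(\deg p+1)\big(\cost(\Phi)+1\big).
\end{gathered}
\end{equation}

\begin{lemma}[Register lemma]\label{l:reg}
Every elementary operator has cost $O(Dn^2)$.
\end{lemma}

\begin{proof}
Consider $E^i_{c\to c'}$, and let $k=\lceil i/2\rceil$. Put $s_{n+1}:=0$. By
\eqref{eq:dual}, every $W_k$-homogeneous component of $Y^sv_s$ has degree
\[
t=K\big(s_{2k-1}+(n+1)\,s_{2k}\big)+e\qquad\text{for some } |e|\le D.
\]
Since $K=2D+1$, the integer $t$ determines $s_{2k-1}$ and $s_{2k}$. In particular,
it determines $s_i$. There are at most $K(n+1)^2$ such integers $t$, and the
numbers $q^t$ are distinct. By interpolation, there is a polynomial $\pi$ of
degree less than $K(n+1)^2$, such that $\pi(q^t)=1$ when $t$ corresponds to
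$s_i=c$, and $\pi(q^t)=0$ for the remaining $t$. Then
\[
\pi(\sigma_k)\,\langle v\rangle=\sum_{s\,:\,s_i=c}Y^s\,v_s\,.
\]
The elements $Y_j$ commute, so
\[
\big\langle E^i_{c\to c'}\,v\big\rangle=Y_i^{\,c'-c}\cdot\pi(\sigma_k)\,\langle v\rangle .
\]
One application of $\sigma_k$ takes two products, so $\pi(\sigma_k)$ takes
$O(Dn^2)$ gates. The factor $Y_i^{\,c'-c}$ is a product of $O(Dn^2)$ copies of
$y_k^{\pm1}$.
\end{proof}

\section{All immanants}\label{s:imm}

\subsection{Writing the output}
Every permutation $w\in S_n$ is a state. We identify the span of these states
with $\cH_n$, by $w\leftrightarrow T_w$. Thus every $h=\sum_w h_wT_w$ is an
admissible vector with scalar entries. The code $\langle1\rangle$ of the unit
element is a monomial, and is computed with $O(Dn^3)$ gates.

\begin{lemma}\label{l:out}
Let $b_{ij}\in\cA_n$ have degree at most $d$, and let $D=nd$. A circuit of size
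$O(Dn^4)$ transforms $\langle h\rangle$ into
$\sum_w h_w\,b_{1w_1}\cdots b_{nw_n}$, for all $h\in\cH_n$.
\end{lemma}

\begin{proof}
Let $v^{(0)}:=h$, and for $i=1,\dots,n$ let
\[
v^{(i)}:=\sum_{j=1}^n\big(E^i_{j\to0}\,v^{(i-1)}\big)\,b_{ij}\,,
\]
where a vector is multiplied by $b_{ij}$ entrywise on the right. The entries of
$v^{(i)}$ have degree at most $id\le D$, so all these vectors are admissible.
Since $\langle vb\rangle=\langle v\rangle\,b$, Lemma~\ref{l:reg} takes us from
$\langle v^{(i-1)}\rangle$ to $\langle v^{(i)}\rangle$ with $O(Dn^3)$ gates. By
induction,
\[
\langle v^{(i)}\rangle=\sum_{w\in S_n}h_w\;Y_{i+1}^{w_{i+1}}\cdots Y_n^{w_n}\;b_{1w_1}\cdots b_{iw_i}\,.
\]
The case $i=n$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cayley}]
The case $n=1$ is trivial. Let $n\ge2$ and $D=nd$. For $i<k$, the operator
\[
P_{ik}:=\sum_{c,c'\in[n]}E^i_{c\to c'}\,E^k_{c'\to c}
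\]
sends a permutation $w$ to $w\cdot(i\,k)$, and has cost $O(Dn^4)$. Let $z=\mp1$.
Starting with $\langle 1\rangle$, apply $1+z\sum_{i<k}P_{ik}$ for $k=2,\dots,n$.
This takes $O(Dn^6)$ gates. By \eqref{eq:jucys}, the result is the code of the
vector with entries $z^{n-\cyc(w)}$. These entries are $(-1)^{\inv(w)}$ for
$z=-1$, and $1$ for $z=1$. Lemma~\ref{l:out} completes the proof.
\end{proof}

\subsection{Central idempotents}
Let $n_c(\la)$ be the number of boxes of content $c$ in $\la\vdash n$. These
numbers, for $|c|<n$, determine $\la$. By interpolation, choose polynomials $p_c$
and $r_c$ of degree $O(n)$ such that
\[
p_c(q^{2c'})=\delta_{cc'}\ \text{ for } |c'|<n,\qquad
r_c(m)=\delta_{m,\,n_c(\la)}\ \text{ for } 0\le m\le n.
\]

\begin{lemma}\label{l:idem}
We have
\begin{equation}\label{eq:idem}
\sum_{w\in S_n}\chi^\la(T_w)\,T_w=\kappa_\la\prod_{|c|<n}r_c\Big(\sum_{k=1}^np_c(L_k)\Big).
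\end{equation}
\end{lemma}

\begin{proof}
By (H1), the elements $L_k$ commute, and $\sum_kp_c(L_k)$ acts on $V^\mu$ as the
scalar $n_c(\mu)$. Hence the product in \eqref{eq:idem} acts as $1$ on $V^\la$,
and as $0$ on all other $V^\mu$. It is therefore equal to $e_\la$. The
anti-automorphism $T_w\mapsto T_{w^{-1}}$ fixes every $L_k$, so it fixes $e_\la$.
Applying it to (H2) gives \eqref{eq:idem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:imm}(i)]
Again assume $n\ge2$, and let $D=n$. By \eqref{eq:hecke}, the operator
\[
\widehat T_i:=P_{i,\,i+1}+\xi\sum_{1\le c'<c\le n}E^i_{c\to c}\,E^{i+1}_{c'\to c'}
\]
preserves $\cH_n\subset\cc^\cS$, and acts on it as right multiplication by $T_i$.
Its cost is $O(n^5)$. The operator
$\widehat L_k:=\widehat T_{k-1}\cdots\widehat T_1\widehat T_1\cdots\widehat T_{k-1}$
acts on $\cH_n$ as right multiplication by $L_k$. Substitute $\widehat L_k$ for
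$L_k$ in the right side of \eqref{eq:idem}. By \eqref{eq:cost}, each stage of the
resulting expression multiplies the cost by $O(n)$:
\[
\begin{array}{c|ccccc}
\text{operator}&\widehat L_k&p_c(\widehat L_k)&\sum_kp_c(\widehat L_k)&r_c(\cdots)&\prod_c r_c(\cdots)\\ \hline
\text{cost}&O(n^6)&O(n^7)&O(n^8)&O(n^9)&O(n^{10})
\end{array}
\]
Applying this operator to $\langle1\rangle$, we obtain the code of
$\sum_w\chi^\la(T_w)T_w$ with $O(n^{10})$ gates. Lemma~\ref{l:out} with
$b_{ij}=a_{ij}$ turns this code into $\Imm_\la(A)$.
\end{proof}

Note that the circuit inverts only the elements $\Delta_k$ and $y_k$, which do
not depend on $\la$.

\section{Exponential sums}\label{s:vnp}

The commutative permanent is a mixed partial derivative of a product of linear
forms. We imitate this classical formula, with commutators in place of
derivatives. The argument uses auxiliary generators, which
Theorem~\ref{t:imm} avoids. In return it works for every $q\ne1$.

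\subsection{Extracting a coefficient}
Let $\mathcal B\subset\cA_\infty$ be the subalgebra generated by the $a_{ij}$ with
$|i|,|j|\le N$. For $t\ge1$, define
\[
x_t:=a_{-N-t,\;N+2t-1}\,,\qquad z_t:=a_{-N-t,\;N+2t}\,.
\]
By \eqref{eq:rel}, we have $z_tx_t=q\,x_tz_t$. Both $x_t$ and $z_t$ lie strictly
above and to the right of the generators of $\mathcal B$, and of $x_s,z_s$ for
$s<t$. So they commute with all of these.

\begin{lemma}\label{l:coef}
Let $G=\sum_\alpha G_\alpha\,x_1^{\alpha_1}\cdots x_R^{\alpha_R}$, where
$G_\alpha\in\mathcal B$ and the sum is over $\alpha$ with
$\alpha_1+\dots+\alpha_R=R$. Then
\[
\big[z_R,\cdots[z_2,[z_1,G]]\cdots\big]=(q-1)^R\;G_{(1,\dots,1)}\;x_1\cdots x_R\,z_1\cdots z_R\,.
\]
\end{lemma}

\begin{proof}
The commutator with $z_t$ multiplies the term of $\alpha$ by the scalar
$q^{\alpha_t}-1$, and appends $z_t$ on the right. So only the terms with all
$\alpha_t\ge1$ can survive. Since the $\alpha_t$ add up to $R$, this forces
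$\alpha=(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vnp}]
Let $f=\sum_{e\in\{0,1\}^r}g(e)$, where $g$ has degree at most $D$ and a circuit
of size $S$. We may assume that $r,D\ge1$. Choose $N$ such that all generators
used by this circuit lie in $\mathcal B$.

Let $h(u):=2u^D+u^{D-1}+\dots+u+1$. For a polynomial $p$ of degree at most $D$,
the coefficient of $u^D$ in $p(u)h(u)$ equals $p(0)+p(1)$. Hence $f$ is the
coefficient of $u_1^D\cdots u_r^D$ in
\[
H:=g(u_1,\dots,u_r)\,h(u_1)\cdots h(u_r).
\]
Let $R:=rD$. Split $x_1,\dots,x_R$ into $r$ blocks of size $D$, and substitute
the sum of the $i$-th block for $u_i$. This is legitimate, since the $x_t$
commute with each other and with $\mathcal B$. The monomial $x_1\cdots x_R$ arises
only from $u_1^D\cdots u_r^D$, and its coefficient in $H$ is $(D!)^rf$.

Let $G$ be the part of $H$ of degree $R$ in the $x_t$. The total degree of $H$ in
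the $x_t$ is at most $2R$. So $G$ is a linear combination of $2R+1$ evaluations
of $H$, in which all $x_t$ are scaled by a common constant. Thus $G$ has a
division-free circuit of size $O(R(S+R))$. By Lemma~\ref{l:coef}, another $3R$
gates compute
\[
(q-1)^R\,(D!)^r\,fM,\qquad\text{where } M:=x_1\cdots x_R\,z_1\cdots z_R\,.
\]
The scalar is nonzero, so $fM$ has a division-free circuit of polynomial size.
Finally, $f=(fM)\cdot M^{-1}$.
\end{proof}

\subsection{The division cannot be removed}

\begin{proof}[Proof of Corollary~\ref{c:div}]
Let $B=(b_{ij})$ be the $n\times n$ matrix whose entries are $n^2$ distinct
diagonal generators $a_{tt}$, and let $f_n:=\Cper(B)$. Ryser's formula does not
use commutativity of the entries, so
\[
f_n=\sum_{e\in\{0,1\}^n}\ \prod_{j=1}^n(2e_j-1)\cdot
\Big(\sum_je_jb_{1j}\Big)\cdots\Big(\sum_je_jb_{nj}\Big).
\]
Hence $(f_n)\in\VNP_q$. The diagonal map \eqref{eq:tau} turns a division-free
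circuit for $f_n$ into a circuit of the same size for the commutative $n\times n$
permanent. The latter is $\VNP$-complete \cite{Val79}. So, by the assumption,
$(f_n)$ has no division-free circuits of polynomial size, for any $q$.

For $q\ne1$, both claims now follow from Theorem~\ref{t:vnp}. For $q=1$, the
algebra $\cA_\infty$ is a polynomial ring. There, divisions can be eliminated at
a cost polynomial in the size and the degree \cite{Str73}, so $(f_n)$ has no
polynomial size circuits with division either.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
The circuit \eqref{eq:per} multiplies on both sides, so it is not an ABP. Nor
can it be converted into a small ABP without using relations \eqref{eq:rel}.
Indeed, viewed in the free algebra, its monomials are the words in
$a_{11},\dots,a_{nn}$ which use each letter once, first decreasing and then
increasing. Nisan's matrix \cite{Nis91} for the middle cut has a nonsingular
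diagonal submatrix of size $\binom{n-1}{\lfloor n/2\rfloor}$.

We do not know whether $\per_q$ has a polynomial size ABP over $\cA_n$, and
conjecture that it does not when $q$ is not a root of unity. In view of
\cite{PS26}, the permanent and the determinant would then be separated by ABPs,
even though they are not separated by circuits.

\subsection{}
Can the divisions in Theorem~\ref{t:imm}(i) be avoided? The argument in
Corollary~\ref{c:div} gives no obstruction, since the diagonal map sends every
immanant to a monomial. The first open cases are hooks and two-row shapes with
both parameters large. The question is also open in
$\mathcal O_q(\mathrm{SL}_n)$.

\subsection{}
Our theorems count operations in the algebra. For example, in any matrix
representation of \eqref{eq:rel} with $q\ne\pm1$, the quantum permanent takes
$2(n-1)$ matrix multiplications. They give no fast algorithm for the permanent of
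an integer matrix $B$. Instead, Lemma~\ref{l:coef} applied to
$G=\prod_i\sum_jb_{ij}x_j$ shows that for $q\neq1$, deciding whether a
division-free circuit over $\cA_\infty$ computes zero is at least as hard as
deciding whether $\per(B)$ equals a given integer.

\subsection{}
Theorem~\ref{t:main} extends to the multiparameter quantum matrices of Artin,
Schelter and Tate \cite{AST91}. Given nonzero $q_{ij}$, $i<j$, let $\gamma$ be the
bicharacter of $\zz^n$ whose value on the $i$-th and $j$-th basis vectors is
$q_{ij}/q$ for $i<j$, and $1$ otherwise. Twist the product of homogeneous
elements $f,g\in\cA_n$ by the factor
$\gamma(\mathrm{row}\,f,\mathrm{row}\,g)/\gamma(\mathrm{col}\,f,\mathrm{col}\,g)$,
where $\mathrm{row}$ and $\mathrm{col}$ are the row and column multidegrees. All
elements in \eqref{eq:rec} have equal row and column multidegrees, so the
recursion does not change. The twist multiplies $a_w$ by the product of
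$q_{ij}/q$ over the pairs $i<j$ for which $j$ precedes $i$ in $w$. Thus, in the
twisted algebra, \eqref{eq:det} computes the multiparameter determinant
of \cite{PS26}. Formula \eqref{eq:per} computes the permanent in which such an
inversion has weight $q^2/q_{ij}$.

It is natural to look for similar formulas for quantum Pfaffians and hafnians,
cf.\ \cite{JZ16} and \cite[\S10.1]{PS26}.

\end{document}
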